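\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\qq}{\sim_{\QQ}}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{The set of threefold log canonical thresholds}
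\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We list all three-dimensional log canonical thresholds between $5/6$
and $1$: they form five infinite series and four sporadic values.
We also describe the whole set $\TT_3$ of such thresholds by an
effective combinatorial criterion.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a complex variety with log canonical singularities and let
$F\ne0$ be an effective $\QQ$-Cartier Weil divisor on it. The number
\[
c(X,F)=\sup\{c\mid (X,cF)\text{ is log canonical}\}
\]
is the \textit{log canonical threshold} of $F$. Denote by
$\TT_d\subset[0,1]\cap\QQ$ the set of these numbers for $\dim X=d$.

The set $\TT_2$ is known explicitly. The main results on $\TT_3$ are
the following:
\begin{enumerate}
\item
its largest element below $1$ is $41/42$ \cite{Ko94};
\item
its largest accumulation point is $5/6$ \cite{Pr1};
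\item
its accumulation points form the set $\TT_2\setminus\{1\}$ \cite{MP}
(see also \cite{Pr2}), and the analogous statement holds in every
dimension \cite{HMX};
\item
its elements slightly larger than $5/6$ have the form $5/6+I/n$,
$n\in\NN$, for some unspecified integer $I$ \cite{LMX}.
\end{enumerate}
These results do not say which numbers belong to $\TT_3$. The problem
of describing $\TT_3\cap[5/6,1]$ was raised by Prokhorov at the end of
\cite{Pr1}. Both endpoints are thresholds, and our main result gives
the rest.

\begin{theorem}
\label{main}
The set $\TT_3\cap(5/6,1)$ consists of the numbers
\[
\frac{5n+k}{6n+k},\qquad n\in\NN,\quad k\in\{16,\,20,\,24,\,30,\,36\},
\]
and of the four numbers
\[
\frac{39}{44},\qquad\frac{12}{13},\qquad\frac{19}{20},\qquad
\frac{27}{28}.
\]
\end{theorem}

Our second theorem covers the whole interval $(0,1)$. We identify
monomials with their exponent vectors. For weights $w\in\NN^N$ and
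$d\in\NN$ put
\[
P_w(d):=\conv\{m\in\ZZ_{\ge0}^N\mid w\cdot m=d\},\qquad
|w|:=\sum w_i,\qquad \one:=(1,\dots,1).
\]

\begin{theorem}
\label{all}
A number $c\in(0,1)$ belongs to $\TT_3$ if and only if there are
$w\in\NN^4$ and $d,e\in\NN$ such that
\begin{equation}
\label{crit}
\one\in P_w(d)+c\,P_w(e).
\end{equation}
In this case $c=(|w|-d)/e$. If $c\in\TT_3$ has denominator $q$, then
$w,d,e$ can be chosen so that \eqref{crit} is realized by at most five
monomials, all of whose exponents are at most $(30q)^{65}$.
In particular, membership in $\TT_3$ is decidable.
\end{theorem}

\begin{corollary}
\label{cor}
\begin{enumerate}
\item
The five largest elements of $\TT_3\setminus\{1\}$ are $41/42$,
$35/36$, $29/30$, $27/28$ and $25/26$.
\item
For an integer $q\ge7$, we have $1-1/q\in\TT_3$ if and only if
$\varphi(q)\le12$, where $\varphi$ is Euler's function.
\item
The accumulation points of $\TT_4$ in $(5/6,1)$ are exactly the
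numbers listed in Theorem \ref{main}.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) The closest earlier result is Kuwata's list \cite{Ku} of the
values $c(\CC^3,F)\ge5/6$. It has three infinite series, which are our
series $k=16,24,36$. Thus infinitely many numbers in
Theorem~\ref{main} occur only for singular $X$.

(ii) Koll\'ar mentions the possibility that all thresholds on $\CC^n$
come from Newton polyhedra \cite[\S2]{Ko08}. Theorem \ref{all} is a
statement of this kind for singular threefolds, with two polytopes
instead of one.

(iii) Related log surfaces having a coefficient $\ge6/7$ were studied
in \cite{Sh2}, \cite{Kud} and \cite{LS}. We use neither these
classifications nor any boundedness theorem.
\end{remark}

\begin{example}
\label{ex-1}
Let $X=\{x^2+y^3+z^7+tz=0\}\subset\CC^4$ and $F=X\cap\{t=0\}$. The
equation of $X$ is Newton non-degenerate and has degree $42$ for
$w=(21,14,6,36)$. The average of its four monomials with coefficients
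$\frac12,\frac13,\frac5{36},\frac1{36}$ is $(1,1,1,\frac1{36})$. Hence
$c(X,F)=(77-42)/36=35/36$.
\end{example}

The proofs combine two known reductions. One is the passage to a cone
over an exceptional divisor (cf. \cite[\S6]{MP}). The other is
Koll\'ar's use of covers and partial resolutions to reach terminal
singularities \cite[\S5]{Ko94}. The point is that the second can be
carried out without losing the grading produced by the first. So every
threshold is attained on a quasihomogeneous hypersurface, which gives
Theorem \ref{all}. For $c>5/6$ we eliminate further variables and
arrive at a question about lattice triangles, which we solve by hand.

\section{Preliminary results}
We work with quasiprojective varieties over $\CC$ and follow the
terminology of \cite{KM}. We write $\NN=\{1,2,\dots\}$. For a
polynomial $h$, let $\Gamma(h)$ be the convex hull of its monomials.
For $v\in\RR^N_{\ge0}$, put $v(h):=\min_{m\in\Gamma(h)}v\cdot m$.

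\begin{proposition}[{\cite[Lemmas 3.2, 4.1]{Pr1}}]
\label{known}
We have $\TT_2\cap(5/6,1)=\varnothing$. For $n\le3$, every
$c\in\TT_n\cap(0,1)$ equals $c(X,F)$ for some $\QQ$-factorial klt
variety $X$ of dimension $n$.
\end{proposition}

\begin{proposition}[{see \cite[\S2]{Pr1}, \cite[3.9, 3.10]{Sh1}}]
\label{blowup}
Let $X$ be $\QQ$-factorial and klt of dimension $n\in\{2,3\}$, and let
$c=c(X,F)<1$. Then there is a projective birational morphism
$\pi\colon Y\to X$ with a unique exceptional divisor $S$ such that $Y$
is $\QQ$-factorial, $-S$ is $\pi$-ample, $(Y,S)$ is plt, and
\[
K_Y+S+cF_Y=\pi^*(K_X+cF),
\]
where $F_Y$ is the proper transform of $F$. At a general point of any
prime divisor $W_i\subset S$ the pair $(Y,S)$ is analytically
\[
(\CC^n,\{x_1=0\})/\ZZ_{m_i}(1,q_i,0,\dots,0),\qquad\gcd(m_i,q_i)=1,
\]
and $\Diff_S(0)=\sum(1-1/m_i)W_i$.
\end{proposition}

\begin{theorem}[Inversion of adjunction, {\cite{Ka}}]
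\label{inv}
Let $(V,H+B)$ be a pair, where $H$ is a normal Cartier divisor and
$B\ge0$ is a $\QQ$-Cartier divisor having no component in common
with $H$. Then $(V,H+B)$ is lc near $H$ if and only if $(H,B|_H)$ is lc.
\end{theorem}

\begin{theorem}[Reid, see {\cite[5.38]{KM}}]
\label{reid}
A three-dimensional terminal singularity with Cartier canonical
divisor is a hypersurface singularity.
\end{theorem}

\subsection{Cones}
By a \emph{cone} we mean a normal variety $X=\Spec A$ of positive
dimension, where $A=\bigoplus_{j\ge0}A_j$ and $A_0=\CC$. We always
rescale the grading so that the degrees which occur have greatest
common divisor $1$. The lowest degree of a homogeneous component
defines a divisorial valuation $\wt$, centered at the vertex.

We call $(X,cF)$ a \emph{critical cone} if $X$ is a klt cone, $F$ is a
$\CC^*$-invariant effective $\QQ$-Cartier Weil divisor, $(X,cF)$ is
lc, and $\wt$ has log discrepancy $0$ with respect to $(X,cF)$. In this
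case $c=c(X,F)$.

\begin{proposition}[{cf. \cite{De}, \cite[\S3.1]{Ko13}}]
\label{cone}
Let $S$ be a normal projective variety and let $H=\sum(b_i/m_i)W_i$ be
an ample $\QQ$-divisor, with coefficients in lowest terms (we allow
$b_i=0$, $m_i=1$). Let
$X=\Spec\bigoplus_{j\ge0}H^0(S,\lfloor jH\rfloor)$ and let
$\widetilde W_i\subset X$ be the cone over $W_i$. For rational
$\beta_i\ge0$ put
\[
B:=\sum\beta_i\widetilde W_i,\qquad
\Theta:=\sum\Bigl(1-\frac1{m_i}+\frac{\beta_i}{m_i}\Bigr)W_i.
\]
Assume that $K_S+\Theta\qq-rH$. Then $K_X+B$ is $\QQ$-Cartier and
$\wt$ has log discrepancy $r$ with respect to $(X,B)$. If $(S,\Theta)$
is lc and $r\ge0$, then $(X,B)$ is lc. If $(S,\Theta)$ is klt and
$r>0$, then $(X,B)$ is klt.
\end{proposition}

For Cartier $H$ this is \cite[3.1]{Ko13}. In general, take a
sufficiently divisible $M$. The quotient $X/\ZZ_M$ is the ordinary
cone over $(S,MH)$. The quotient map has ramification index $m_i$
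along $\widetilde W_i$ and $M$ at $\wt$. Thus $K_X+B$ is the pull-back
of the log canonical divisor of the cone over $(S,\Theta)$, and one
applies \cite[5.20]{KM}.

\section{Lemmas}
The first two lemmas translate between thresholds and polytopes.

\begin{lemma}
\label{newton}
Let $(X,cF)$ be a critical cone, embedded in $\CC^N$ by homogeneous
generators of degrees $w_1,\dots,w_N$. Assume that $X$ is a complete
intersection, given by quasihomogeneous polynomials $h_i$ of degrees
$d_i$, and that $F$ is cut out by a quasihomogeneous polynomial $g$ of
degree $e$. Then
\[
|w|=\sum d_i+ce\qquad\text{and}\qquad
\one\in\sum\Gamma(h_i)+c\,\Gamma(g).
\]
\end{lemma}
\begin{proof}
The sheaf $\omega_X$ is generated by the residue of
$dx_1\wedge\dots\wedge dx_N/\prod h_i$, which is homogeneous of degree
$r:=|w|-\sum d_i$. Write $\CC(X)=K(\tau)$, where $K$ is the field of
functions of degree $0$ and $\deg\tau=1$. The generator has the form
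$\tau^{r-1}d\tau\wedge\eta$ with $\eta$ a top form of $K$. So $\wt$ has
log discrepancy $r$ with respect to $X$, and $r=ce$.

Each partial intersection of the hypersurfaces $\{h_i=0\}$ is normal
near $X$, because $X$ is normal and is cut out in it by a regular
sequence. Applying Theorem \ref{inv} repeatedly, we see that
$(\CC^N,\sum\dv h_i+c\dv g)$ is lc at the origin. Monomial valuations
now give
\[
|v|\ge\sum v(h_i)+c\,v(g)\qquad\text{for all }v\in\ZZ^N_{\ge0}.
\]
Hence $\one=p+p'$ with $p\in\sum\Gamma(h_i)+c\,\Gamma(g)$ and
$p'\in\RR^N_{\ge0}$. Since $w\cdot p=|w|$ and all $w_j$ are positive,
$p'=0$.
\end{proof}

\begin{lemma}[{cf. \cite{Ho}}]
\label{converse}
If $0<c<1$ and \eqref{crit} holds, then $c=(|w|-d)/e$ and $c\in\TT_3$.
\end{lemma}
\begin{proof}
The formula follows by pairing \eqref{crit} with $w$. Let
$\mathfrak a$ and $\mathfrak b$ be the ideals generated by the
monomials of $w$-degree $\ge d$ and $\ge e$, respectively. Both vanish
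exactly at the origin of $\CC^4$. Let $X$ and $G$ be the divisors of
general linear combinations of their monomial generators.

Take a toric log resolution of $\mathfrak a\mathfrak b$. By Bertini's
theorem it is a log resolution of $(\CC^4,X+G)$. The toric divisor
with primitive vector $v$ has log discrepancy
\[
|v|-v(\mathfrak a)-c'v(\mathfrak b)
\]
with respect to $(\CC^4,X+c'G)$. For $c'=c$ this is non-negative by
\eqref{crit}. For $c'=0$ it is positive: either all $v_j>0$ and then
$v(\mathfrak b)>0$, or else $v(\mathfrak a)=0$. So $(\CC^4,X+cG)$ is lc
and $(\CC^4,X)$ is plt. In particular, $X$ is normal and klt. For
$c'>c$ the valuation $w$ shows that $(\CC^4,X+c'G)$ is not lc at the
origin. By Theorem \ref{inv}, $c(X,G|_X)=c$ on the component of $X$
through the origin.
\end{proof}

The next lemma is a combinatorial version of eliminating $x,u$ from a
linear and a quadratic equation by taking the discriminant.

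\begin{lemma}
\label{elim}
Give the variables $x,u,y,z,t$ positive integer weights
$w_x,\dots,w_t$, and let $\delta$ denote the ordinary total degree in
$x,u$. Assume that
\begin{equation}
\label{two}
(1,1,1,1,a)=\sum\lambda_m m+\sum\mu_{m'}m',\qquad
\sum\lambda_m=\sum\mu_{m'}=1,
\end{equation}
with $\lambda_m,\mu_{m'}>0$. Assume also that the monomials $m$ have a
common weight and $\delta(m)\le1$, while the monomials $m'$ have a
common weight and $\delta(m')\le2$. Then
$(2,2,2a)\in P_{(w_y,w_z,w_t)}(D)$ for some $D\in\NN$.
\end{lemma}
\begin{proof}
Let $d$ and $d'$ be the two common weights. Put $\xi_0=1$, $\xi_1=x$,
$\xi_2=u$. We form a directed multigraph on the vertices $0,1,2,3$.
If the $(x,u)$-part of $m$ is $\xi_i$, we draw arrows $i\to3$ and
$3\to i$, each with label $m$ and mass $\lambda_m$. If the
$(x,u)$-part of $m'$ is $\xi_i\xi_j$, we draw arrows $i\to j$ and
$j\to i$, each with label $m'$ and mass $\mu_{m'}$. For $i=j$ these
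are two loops.

By \eqref{two}, the mass leaving each of the vertices $1,2,3$ is $1$.
The total mass is $4$, so the same holds at $0$. The matrix of masses
is symmetric, hence doubly stochastic. By Birkhoff's theorem it is the
expectation of the matrix of a random permutation $\sigma$. Given
$\sigma$, choose for each $i$ one arrow $i\to\sigma(i)$ with
probability proportional to its mass. Then each arrow is chosen with
probability equal to its mass. So the product of the four chosen
labels has expected exponent vector $2(1,1,1,1,a)$.

Every vertex occurs exactly twice as an endpoint of the chosen arrows,
and there is no loop at $3$. Hence two of the labels have weight $d$,
two have weight $d'$, and their product is $x^2u^2M(y,z,t)$. The
monomial $M$ has weight $D:=2(d+d'-w_x-w_u)$, and its expected
exponent vector is $(2,2,2a)$.
\end{proof}

Let $\AAA$ be the set of numbers $1-c$, where $c$ runs through the
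list in Theorem \ref{main}:
\[
\AAA=\Bigl\{\frac n{6n+k}\Bigm| n\in\NN,\ k\in\{16,20,24,30,36\}\Bigr\}
\cup\Bigl\{\frac5{44},\frac1{13},\frac1{20},\frac1{28}\Bigr\}.
\]
Note that $n/(6n+k')\in\AAA$ whenever $k'$ divides one of the five
values of $k$.

\begin{lemma}
\label{mult}
If $b\in\AAA$, $m\in\NN$ and $mb<1/6$, then $mb\in\AAA$.
\end{lemma}
\begin{proof}
Let $m\ge2$. We can write $b=n/(6n+k)$ with
$k\in\{14,16,20,22,24,30,36\}$. Then $mb=mn/(6mn+k')$, where
$k'=k-6(m-1)n>0$. If $k\in\{24,30,36\}$, then
$k'\in\{6,12,18,24,30\}$. If $k\in\{16,22\}$, then $k'\in\{4,10,16\}$.
If $k\in\{14,20\}$, then $k'\in\{2,8,14\}$. Only $k'=14$ needs
attention. It forces $k=20$, $m=2$, $n=1$, and then $mb=1/13$.
\end{proof}

\begin{lemma}
\label{triangle}
Let $0<a<1/6$. If $(2,2,2a)\in P_w(D)$ for some $w\in\NN^3$ and
$D\in\NN$, then $a\in\AAA$.
\end{lemma}
\begin{proof}
Call the variables $y,z,t$ and their weights $p,q,e$. Put
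\[
R:=D-2p-2q=2ae>0.
\]
The linear form $(0,1,3)$ takes the value $2+6a<3$ at $(2,2,2a)$. So
there is a monomial $y^iz^j$ of weight $D$ with $j\le2$. Similarly,
there is a monomial $y^{j'}z^{i'}$ of weight $D$ with $j'\le2$. Since
$R>0$, we have $i,i'\ge3$. By symmetry we may assume that $i\le i'$.
Since $a>0$, there is also a monomial $y^\alpha z^\beta t^m$ of weight
$D$ with $m\ge1$.

Put $r:=3-j$ and $s:=3-j'$, so that $r,s\in\{1,2,3\}$. We have
$(i-j')p=(i'-j)q$. After multiplying $p,q,e,D,R$ by a positive
rational number, we get
\[
p=i'-j,\quad q=i-j',\quad D=ii'-jj',\quad R=(i-2)(i'-2)-(r-1)(s-1).
\]
In particular, $R\in\NN$. Define the integers
\[
\kappa_0:=D-3R=2rs-2(i-3)(i'-3),\qquad
\kappa:=\kappa_0-\alpha p-\beta q.
\]
Then $me=D-\alpha p-\beta q=3R+\kappa$, so
\[
b:=\frac am=\frac R{6R+2\kappa}.
\]
Since $0<b<1/6$, we have $\kappa\ge1$. By Lemma \ref{mult} it suffices
to show that $b\in\AAA$. This is so if $\kappa$ is \emph{good}, that
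is,
\[
\kappa\in\{1,2,3,4,5,6,8,9,10,12,15,18\}.
\]

\emph{Case $i=3$.} Here $\kappa_0=2rs$, $q=s$ and $p=R+(r-1)s$.

If $\alpha=0$, then $\kappa=s(2r-\beta)$ is the product of a positive
integer $\le3$ and a positive integer $\le6$. All such products are
good.

If $\alpha\ge2$, then $\kappa\le2rs-2p=2s-2R\le4$, so $\kappa$ is good.

If $\alpha=1$, then $\kappa+R=s(r+1-\beta)$ is the product of a
positive integer $\le3$ and a positive integer $\le4$. So it is at
most $6$, or equals $8$, $9$ or $12$. Hence either $\kappa$ is good or
\[
(\kappa,R)\in\{(7,1),\ (7,2),\ (7,5),\ (11,1)\}.
\]
These give $b=1/20$, $1/13$, $5/44$, $1/28$, respectively.

\emph{Case $i\ge4$.} Here $p,q\ge2$ and $\kappa_0$ is even, so $\kappa$
is good if $\kappa_0\le8$. Otherwise $rs-(i-3)(i'-3)\ge5$. As $R>0$,
the possibilities are as follows.
\[
\begin{array}{c|c|c|c|c|c}
rs&(i,i')&\{p,q\}&R&\kappa_0&\text{values }\kappa>6\\ \hline
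6&(4,4)&\{3,4\}&2&10&10,\ 7\\
9&(4,5)&\{4,5\}&2&14&14,\ 10,\ 9\\
9&(4,6)&\{4,6\}&4&12&12,\ 8\\
9&(4,7)&\{4,7\}&6&10&10\\
9&(5,5)&\{5\}&5&10&10
\end{array}
\]
The only values which are not good are $\kappa=7$ and $\kappa=14$,
both with $R=2$. They give $b=1/13$ and $b=1/20$.
\end{proof}

\section{Proof of the main theorems}
We begin with the reduction on which both theorems rest.

\begin{proposition}
\label{reduction}
Let $c\in\TT_3\cap(0,1)$ and let $n\le3$ be the least integer with
$c\in\TT_n$. Then there is a critical cone $(X,cF)$ of dimension $n$
such that $X$ is terminal, $K_X$ is Cartier, and $F=\dv g$ for a
homogeneous function $g$.
\end{proposition}
\begin{proof}
If $n=1$, then $c=1/e$ and we take $X=\CC$, $g=x^e$. Let $n\ge2$. We
use the following observation twice.
\begin{itemize}
\item[$(*)$]
Let $V$ be klt of dimension $n$ and let $G\ge0$ be a $\QQ$-Cartier
Weil divisor with $(V,cG)$ lc. Then every lc center of $(V,cG)$ is a
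point.
\end{itemize}
Otherwise a general hyperplane section $V'$ would be klt, with
$(V',cG|_{V'})$ lc but not klt. This would give $c\in\TT_{n-1}$.

\emph{Step 1: a critical cone.} Take $X$ and $F$ as in Proposition
\ref{known}, and $\pi\colon Y\to X$ as in Proposition \ref{blowup}. By
$(*)$, $\pi(S)$ is a point. So $S$ is projective, and it is normal
because $(Y,S)$ is plt. Choose a Weil divisor $L\sim-S$ whose support
does not contain $S$. Then $H:=L|_S$ is an ample $\QQ$-divisor.

The local class group of $Y$ at a general point of $W_i$ is cyclic of
order $m_i$ and is generated by $S$. Restricting a divisor to $S$ and
taking the coefficient of $W_i$ identifies this group with
$\frac1{m_i}\ZZ/\ZZ$. Therefore the coefficient of $W_i$ in $H$ has
denominator exactly $m_i$, and $F_Y|_S=\sum(k_i/m_i)W_i$ with integers
$k_i\ge0$.

Let $r>0$ be the log discrepancy of $S$ with respect to $X$, and put
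$\Delta:=\Diff_S(0)$. By adjunction, $(S,\Delta)$ is klt,
$(S,\Delta+cF_Y|_S)$ is lc, and
\[
K_S+\Delta\qq-rH,\qquad K_S+\Delta+cF_Y|_S\qq0.
\]
Let $X_0$ be the cone associated with $(S,H)$ and let
$F_0:=\sum k_i\widetilde W_i$. Proposition \ref{cone}, applied with
$B=0$ and with $B=cF_0$, shows that $(X_0,cF_0)$ is a critical cone.

\emph{Step 2: covers.} Let $D$ be an invariant $\QQ$-Cartier Weil
divisor on a cone, of index $M$ at the vertex. Then $MD=\dv\psi$ for a
homogeneous rational function $\psi$. The normalization of the cone in
the field obtained by adjoining $\psi^{1/M}$ is again a cone, since we
can give $\psi^{1/M}$ the degree $\deg\psi/M$ and rescale. This cover
is \'etale in codimension one, and $D$ pulls back to the divisor of a
homogeneous function. By \cite[5.20]{KM} and its proof, a critical
cone pulls back to a critical cone.

Apply this to an invariant canonical divisor of $X_0$, and then to the
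pull-back of $F_0$. We get a critical cone $(X_1,c\dv g)$ with $g$
homogeneous and $K_{X_1}$ Cartier. In particular, $X_1$ is canonical.

\emph{Step 3: terminalization.} Take a $\CC^*$-equivariant projective
resolution of $X_1$ and run the MMP over $X_1$. Each step is
equivariant because $\CC^*$ is connected. We obtain an equivariant
crepant morphism $X_2\to X_1$ with $X_2$ terminal. So $K_{X_2}$ is
Cartier, $(X_2,c\dv g)$ is lc, and $\wt$ has log discrepancy $0$ with
respect to this pair.

By $(*)$, the center of $\wt$ on $X_2$ is a point $o$, necessarily
fixed by $\CC^*$. By Sumihiro's theorem \cite{Su}, $o$ has an
invariant affine neighborhood $\Spec A$. The ring $A$ is $\ZZ$-graded.
A homogeneous element of $A$ is a quotient of homogeneous functions on
$X_1$, so its degree equals its value under $\wt$. Since $\wt$ has
center $o$, all degrees in $A$ are non-negative, and $A_{>0}$ is the
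maximal ideal of $o$. Hence $A_0=\CC$, and $(\Spec A,c\dv g)$ is the
required critical cone.
\end{proof}

\subsection{Proof of Theorem \ref{all}}
Sufficiency is Lemma \ref{converse}. Let $c\in\TT_3\cap(0,1)$ and take
$(X,c\dv g)$ from Proposition \ref{reduction}. If $X$ is singular,
then $n=3$, and $X$ is a quasihomogeneous hypersurface in $\CC^4$ by
Theorem \ref{reid}. Lemma \ref{newton} gives \eqref{crit}. If $X$ is
smooth, then $X=\CC^n$ and the same lemma gives
$\one\in c\,\Gamma(g)$. Add $4-n$ variables of weight $1$. Their
product is a monomial of degree $d=4-n$, and \eqref{crit} holds again.

To bound the exponents we adapt an approximation argument of Hensley
\cite{He}. Rewrite \eqref{crit} as
\[
(\one,1,c)=\sum_{i=1}^k\theta_ib_i,\qquad
1\ge\theta_1\ge\dots\ge\theta_k>0.
\]
Here each $b_i\in\ZZ^6_{\ge0}$ is either $(m_i,1,0)$ with
$w\cdot m_i=d$, or $(m_i,0,1)$ with $w\cdot m_i=e$. By
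Carath\'eodory's theorem we may take the $b_i$ linearly independent.
They are orthogonal to $(w,-d,-e)$. So $k\le5$ and $\theta_1\ge1/5$.

Fix $l<k$ and put $Q:=\lceil5/\theta_l\rceil\le6/\theta_l$. By
Dirichlet's theorem there is a positive multiple $M\le qQ^l$ of $q$
such that, for all $i\le l$,
\[
M\theta_i\equiv\varepsilon_i\pmod\ZZ\quad\text{with}\quad
|\varepsilon_i|<\theta_l/5.
\]
Suppose that $M\theta_{l+1}<1/5$, and put $\varepsilon_i:=M\theta_i$
for $i>l$. The vector $b:=\sum\varepsilon_ib_i$ is integral. Its last
two coordinates vanish, because $\sum|\varepsilon_i|<1$. Its first four
coordinates are at least $-1/5$, because
$\varepsilon_i\ge-\theta_i/5$, so they are non-negative. As $b$ is
orthogonal to $(w,-d,-e)$, we get $b=0$. This contradicts linear
independence, since $\varepsilon_k>0$.

Therefore $6/\theta_{l+1}\le30q\,(6/\theta_l)^l$. For $l=1,\dots,k$ the
number $6/\theta_l$ is thus at most $30q$ raised to the power $1$, $2$,
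$5$, $16$, $65$, respectively. The entries of $m_i$ are at most
$1/\theta_i$, which proves the bound.

Finally, for given $c$ there are only finitely many such collections
$b_i$. For each of them, the existence of positive $\theta_i$ and of
positive $w,d,e$ is a problem of rational linear programming. \qed

\subsection{Notation}
We turn to Theorem \ref{main}. Let $c=1-a\in\TT_3$ with $0<a<1/6$. Take
the critical cone $X=\Spec A$ of Proposition \ref{reduction} and write
$t:=g$. By Proposition \ref{known}, $\dim X=3$.

Let $\nu$ be the minimal number of generators of the graded algebra
$A/(t)$. Theorem \ref{reid} gives $\nu\le4$. If $\nu=2$, then $F$ and
$X$ are smooth and $c=1$. So $\nu\in\{3,4\}$.

Lift $\nu$ homogeneous generators to $A$. Together with $t$ they embed
$X$ in $\CC^{\nu+1}$. A hypersurface singularity is a complete
intersection in any embedding, so $X$ is given by $\nu-2$
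quasihomogeneous equations $h_i$, of degrees $d_i$. By minimality of
$\nu$, the polynomials $\bar h_i:=h_i|_{t=0}$ have no linear terms. We
list $t$ as the last variable. For \emph{every} such choice of
coordinates and equations, Lemma \ref{newton} gives
\begin{equation}
\label{point}
(1,\dots,1,a)\in\sum\Gamma(h_i).
\end{equation}

\begin{lemma}
\label{nu3}
If $\nu=3$, then the hypothesis of Lemma \ref{elim} can be satisfied.
\end{lemma}
\begin{proof}
Call the variables $x,y,z,t$, with $w_x\ge w_y\ge w_z$. For
$v=(4,3,3,12)$, condition \eqref{point} gives $v(h_1)\le10+12a<12$. So
$\bar h_1$ contains a monomial of ordinary degree $\le3$ other than
$x^3$. Hence $d_1\le2w_x+w_y$.

If a monomial of $h_1$ is divisible by $x^3$, then it equals $x^3$ and
$w_x=w_y$. A linear change of $x,y$ removes it. So we may assume that
$h_1$ has degree $\le2$ in $x$. Add a variable $u$ of weight $1$. Then
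\eqref{two} holds with the single monomial $m=u$ and with monomials
$m'$ of $h_1$.
\end{proof}

\begin{lemma}
\label{nu4}
If $\nu=4$, then the hypothesis of Lemma \ref{elim} can be satisfied.
\end{lemma}
\begin{proof}
Call the variables $x,u,y,z,t$, with $w_x\ge w_u\ge w_y\ge w_z$, and
let $d_1\le d_2$. Let $v\in\ZZ^4_{\ge0}$ and let $k_1,k_2\le6$ be
integers. Pairing \eqref{point} with $(v,6)$ and using $6a<1$, we get
\begin{equation}
\label{test}
v(\bar h_1)\ge k_1,\quad v(\bar h_2)\ge k_2
\quad\Longrightarrow\quad k_1+k_2\le|v|.
\end{equation}

\emph{Step 1.} We claim that
\begin{equation}
\label{degrees}
d_1\le2w_u,\qquad d_2\le w_x+w_u.
\end{equation}
If $d_1>2w_u$, then all quadratic monomials of $\bar h_1$ and
$\bar h_2$ are divisible by $x$. This contradicts \eqref{test} with
$v=(2,1,1,1)$ and $k_1=k_2=3$. If $d_2>w_x+w_u$, then $x^2$ is the only
possible quadratic monomial of $\bar h_2$. This contradicts
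\eqref{test} with $v=(3,2,2,2)$, $k_1=4$, $k_2=6$.

\emph{Step 2.} Assume that $d_1=2w_u$. We claim that $w_x>w_u$, and
that the coordinates can be chosen so that $xu$ does not occur in
$h_2$.

If $w_x=w_u$, then $d_1=d_2=2w_u$. By \eqref{point} we have
$d_1+d_2>w_x+w_u+w_y+w_z$, so $w_z<w_u$. The quadratic monomials of
$\bar h_1,\bar h_2$ involve only variables of weight $w_u$. Let $v$ be
$3$ on these variables and $2$ on the others. Then $|v|\le11$ and
$v(\bar h_i)\ge6$, contradicting \eqref{test}. Thus $w_x>w_u$.

Suppose that $xu$ occurs in $h_2$. If $w_y<w_u$, then $xu$ is the only
quadratic monomial of $\bar h_2$, and each quadratic monomial of
$\bar h_1$ involves $x$ or $u$. This contradicts \eqref{test} with
$v=(3,3,2,2)$, $k_1=5$, $k_2=6$. So $w_y=w_u$, and a linear change of
$u,y$ removes $xu$ from $h_2$. We make this change.

\emph{Step 3.} By \eqref{degrees}, $\delta(h_1)\le2$. Assume that
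$\delta(h_1)=2$. Then $d_1=2w_u$, so Step 2 applies. Up to a constant,
$h_1=u^2+h'$ with $\delta(h')\le1$.

Replace $h_2$ with its remainder on division by $h_1$ as a polynomial
in $u$. This does not create the monomial $xu$, because none of $x$,
$u$, $xu$ occurs in $h_1$. Now no monomial of $h_2$ is divisible by
$u^2$. By \eqref{degrees} and $w_x>w_u$, none is divisible by $x^2$ or
is a proper multiple of $xu$. So $\delta(h_2)\le1$, and \eqref{point}
for the new equations gives \eqref{two}.

\emph{Step 4.} Assume that $\delta(h_1)\le1$. If $d_2<3w_u$, then
$\delta(h_2)\le2$ and we are done. Otherwise \eqref{degrees} gives
$w_x\ge2w_u\ge d_1$ and $d_2<2w_x$. Since $\bar h_1$ has no linear
terms, $h_1$ does not involve $x$. Also, $h_2$ has degree $\le1$ in
$x$. The point in \eqref{point} has $x$-coordinate $1$, so its
expression uses only those monomials of $h_2$ that are divisible by
$x$. These have $\delta\le2$ by \eqref{degrees}. Thus \eqref{two} holds
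in this case too.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Lemmas \ref{nu3}, \ref{nu4}, \ref{elim} and \ref{triangle} show that
$1-c\in\AAA$ for every $c\in\TT_3\cap(5/6,1)$.

Conversely, let $a\in\AAA$. It suffices to write $(1,1,1,a)$ as a
convex combination of monomials in $x,y,z,t$ of the same degree for
some $w\in\NN^4$. Indeed, adding $(1-a)(0,0,0,1)$ then gives
\eqref{crit} with $c=1-a$ and $e=w_t$, and Lemma \ref{converse}
applies.

Let $a=n/(6n+k)$. Write $k=(6-2\varepsilon)(6-\beta)$, where
\[
(\varepsilon,\beta)=(0,0),\ (0,1),\ (0,2),\ (1,1),\ (1,2)
\quad\text{for}\quad k=36,\ 30,\ 24,\ 20,\ 16,
\]
respectively. Put $l:=n+6-2\varepsilon$. The monomials
$x^2,\ y^3,\ y^\varepsilon z^l,\ z^\beta t$ have degree $6l$ for
$w=(3l,\,2l,\,6-2\varepsilon,\,6n+k)$. The required coefficients are
\[
\frac12,\quad\frac{1-\varepsilon\lambda}3,\quad\lambda,\quad a,
\qquad\text{where}\quad\lambda=\frac{6-\beta}{6n+k}.
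\]
The four sporadic values are obtained as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|l|l|l}
c&\text{monomials}&w&\text{coefficients}\\ \hline
39/44&x^2,\ y^3,\ z^{11},\ yt&(33,22,6,44)&
\frac12,\ \frac{13}{44},\ \frac1{11},\ \frac5{44}\\
12/13&x^2,\ y^4,\ yz^4,\ zt&(8,4,3,13)&
\frac12,\ \frac5{26},\ \frac3{13},\ \frac1{13}\\
19/20&x^2,\ y^4,\ z^5,\ t&(10,5,4,20)&
\frac12,\ \frac14,\ \frac15,\ \frac1{20}\\
27/28&x^2,\ y^3,\ z^7,\ yt&(21,14,6,28)&
\frac12,\ \frac9{28},\ \frac17,\ \frac1{28}
\end{array}
\]
This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}
Part (i) is read off from Theorem \ref{main}. For $q\ge7$, the number
$1/q$ lies in $\AAA$ exactly when $q\in\{13,20,28\}$ or $q-6$ divides
one of $16,20,24,30,36$. This means that
\[
7\le q\le16\quad\text{or}\quad q\in\{18,20,21,22,24,26,28,30,36,42\}.
\]
These are precisely the integers $q\ge7$ with $\varphi(q)\le12$, which
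proves (ii). Part (iii) holds because the accumulation points of
$\TT_4$ form the set $\TT_3\setminus\{1\}$ \cite[Theorem 1.11]{HMX}.
\qed

\subsection*{Concluding remarks}
(i) By \cite[Lemma 4.1]{Pr1}, both theorems remain true for the
thresholds of Weil divisors on lc threefold pairs $(X,\Omega)$ with
standard coefficients.

(ii) Below $5/6$ we obtain the criterion of Theorem \ref{all}, but not
a closed list. The inequality $c>5/6$ is used both in Lemmas \ref{nu3}
and \ref{nu4} and in the enumeration of Lemma \ref{triangle}.

(iii) The essential use of dimension three is Theorem \ref{reid},
which fails in higher dimensions.

\begin{thebibliography}{HMX}
\bibitem[De]{De}
M.~Demazure, \emph{Anneaux gradu\'es normaux}, in: Introduction \`a la
th\'eorie des singularit\'es II, Hermann, 1988, 35--68.

\bibitem[HMX]{HMX}
C.~D.~Hacon, J.~McKernan, C.~Xu, \emph{ACC for log canonical
thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

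\bibitem[He]{He}
D.~Hensley, \emph{Lattice vertex polytopes with interior lattice
points}, Pacific J. Math. \textbf{105} (1983), 183--191.

\bibitem[Ho]{Ho}
J.~A.~Howald, \emph{Multiplier ideals of monomial ideals}, Trans.
Amer. Math. Soc. \textbf{353} (2001), 2665--2671.

\bibitem[Ka]{Ka}
M.~Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent.
Math. \textbf{167} (2007), 129--133.

\bibitem[Ko94]{Ko94}
J.~Koll\'ar, \emph{Log surfaces of general type; some conjectures},
Contemp. Math. \textbf{162} (1994), 261--275.

\bibitem[Ko08]{Ko08}
J.~Koll\'ar, \emph{Which powers of holomorphic functions are
integrable?}, arXiv:0805.0756.

\bibitem[Ko13]{Ko13}
J.~Koll\'ar, \emph{Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem[KM]{KM}
J.~Koll\'ar, S.~Mori, \emph{Birational geometry of algebraic
varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kud]{Kud}
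S.~A.~Kudryavtsev, \emph{Classification of exceptional log Del Pezzo
surfaces with $\delta=1$}, arXiv:math/0207269.

\bibitem[Ku]{Ku}
T.~Kuwata, \emph{On log canonical thresholds of surfaces in $\CC^3$},
Tokyo J. Math. \textbf{22} (1999), 245--251.

\bibitem[LMX]{LMX}
J.~Liu, F.~Meng, L.~Xie, \emph{Infinitesimal structure of log
canonical thresholds}, arXiv:2209.11369.

\bibitem[LS]{LS}
J.~Liu, V.~V.~Shokurov, \emph{Optimal bounds on surfaces},
arXiv:2305.19248.

\bibitem[MP]{MP}
J.~McKernan, Yu.~Prokhorov, \emph{Threefold thresholds}, Manuscripta
Math. \textbf{114} (2004), 281--304.

\bibitem[Pr1]{Pr1}
Yu.~G.~Prokhorov, \emph{A note on log canonical thresholds},
arXiv:math/0102090.

\bibitem[Pr2]{Pr2}
Yu.~G.~Prokhorov, \emph{On log canonical thresholds, II},
arXiv:math/0104251.

\bibitem[Sh1]{Sh1}
V.~V.~Shokurov, \emph{3-fold log flips}, Russian Acad. Sci. Izv. Math.
\textbf{40} (1993), 95--202.

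\bibitem[Sh2]{Sh2}
V.~V.~Shokurov, \emph{Complements on surfaces}, J. Math. Sci.
\textbf{102} (2000), 3876--3932.

\bibitem[Su]{Su}
H.~Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ.
\textbf{14} (1974), 1--28.
\end{thebibliography}

\end{document}
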